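\documentclass{amsart}
\usepackage{amssymb,amsmath,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bQ}{\mathbf{Q}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The finite basis problem for completely regular semirings]{The finite basis problem for completely regular\\ additively idempotent semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite additively idempotent semirings whose multiplicative semigroups are unions of groups. We prove that such a semiring with zero is finitely based if and only if all Sylow subgroups of these groups are abelian. Hence a nonabelian Sylow subgroup is the only cause of strong nonfinite basability in this class. For semirings without zero there is a second obstruction to a finite basis. We determine it exactly when the groups are solvable, which makes the finite basis problem decidable in that case.
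\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The finite basis problem} The identities of a finite group follow from finitely many of them \cite{OP}, and so do those of a finite ring \cite{Kr,Lv}. This fails for \emph{additively idempotent semirings}, or \emph{ai-semirings}. These are algebras $(S,+,\cdot)$ in which $(S,+)$ is a semilattice, $(S,\cdot)$ is a semigroup, and both distributive laws hold.

Dolinka, Gusev and Volkov \cite{DGV} combined three methods of disproving finite basability to show that the endomorphism semiring of a finite semilattice with more than two elements is nonfinitely based. Their closing questions, which concern six-element semirings, have since been answered by Ren, Yue and Zhou \cite{RYZ}. It is also known now that every finite ai-semiring whose variety contains a certain three-element semiring $S_7$ is nonfinitely based \cite{WYW,YS}.

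Two of the three methods, like the result on $S_7$, need an element that lies in no multiplicative subgroup. The third, due to Jackson, Ren and Zhao \cite{JRZ}, concerns the subgroups themselves: a nonabelian nilpotent subgroup rules out a finite basis. We ask whether this is the only obstruction that groups can create.

\subsection*{Completely regular ai-semirings} The natural setting for this question is the class of \emph{completely regular} ai-semirings, in which every element lies in a multiplicative subgroup. A finite ai-semiring is completely regular exactly when it satisfies $x^{n+1}=x$ for some $n\ge1$. The varieties defined by these identities were studied by Ku\v{r}il and Pol\'ak \cite{KP}. Finite bases are known for $n=1$ (Pastijn \cite{Pas}), for $n=2$ (Ren, Zhao and Wang \cite{RZW}), and for commutative semirings with $n$ squarefree (Ren, Zhao and Shao \cite{RZS20}).

The closest predecessor of our work is due to Jackson \cite{Jac}. He translated the quasi-identities of a group into identities of its flat extension, and deduced from Ol'shanskii's theorem \cite{Ol} that the flat extension of a finite group is finitely based if and only if the group has abelian Sylow subgroups. See \cite{RJZL,SY} for related developments.

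\subsection*{Our contribution} We prove that Jackson's criterion holds for every finite completely regular ai-semiring with zero. This yields the converse of the theorem of Jackson, Ren and Zhao for all finite completely regular ai-semirings: such a semiring is strongly nonfinitely based only if it has a nonabelian nilpotent subgroup. We also prove that every finite completely regular ai-semiring with abelian subgroups is finitely based.

In general, however, abelian Sylow subgroups do not guarantee a finite basis. The identities of a completely regular ai-semiring turn out to record quasi-identities of certain \emph{homomorphisms} between its subgroups, and Ol'shanskii's theorem does not extend to homomorphisms. We give an additional, effectively verifiable condition that is always sufficient, and is also necessary when the subgroups are solvable. The exact criterion remains open for semirings that have a nonsolvable subgroup and no zero.

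\subsection*{Structure of the paper} Section~\ref{sec:prelim} collects facts about semirings and groups. Section~\ref{sec:links} converts the finite basis problem into a problem about group homomorphisms. The main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:future} contains consequences, an example, and open questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Prerequisites} Our references for universal algebra, finite groups and semigroups are \cite{BS,Gor,How}. Maps are written to the right of their arguments and composed from left to right. Idempotents, divisors and subgroups in a semiring always refer to multiplication.

\subsection{Identities and varieties} An ai-semiring $\mS=(S,+,\cdot)$ is ordered by letting $a\leqslant b$ when $a+b=b$, and both operations preserve this order. Every semiring identity is equivalent to finitely many identities $w\leqslant P$, where $w$ is a word and $P$ is a sum of words. We write $u\in P$ if the word $u$ is a summand of $P$.

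The variety generated by $\mS$ is denoted by $\var\mS$, and $\mS$ is \emph{finitely based} if finitely many identities define this variety. A finite ai-semiring $\mS$ is \emph{strongly nonfinitely based} if no finite ai-semiring $\mT$ with $\mS\in\var\mT$ is finitely based.

A \emph{zero} is an element that is neutral for addition and absorbing for multiplication; it is not part of the signature. Adjoining a new zero to $\mS$ gives an ai-semiring $\mS^0$. The \emph{flat extension} $\flat(G)$ of a group $G$ is the ai-semiring on $G\cup\{\infty\}$ in which $\infty$ is multiplicatively absorbing and any two distinct elements have sum $\infty$.

\subsection{The identity $x^{n+1}=x$} Fix $n\ge1$, and let $\bB_n$ be the variety of ai-semirings satisfying $x^{n+1}=x$. Let $\mS\in\bB_n$, and let $E(\mS)$ be its set of idempotents. For $x\in S$, put $x^\circ:=x^n\in E(\mS)$. For $e\in E(\mS)$, the set $H_e:=\{x\mid x^\circ=e\}$ is the maximal subgroup with identity $e$. A union of groups is a semilattice of completely simple semigroups \cite[Section 4.1]{How}, and therefore
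\begin{equation}\label{eq:div}
exe\in H_e\quad\text{whenever $x$ is a product of divisors of $e$.}
\end{equation}
If $k\in H_e$ and $e\leqslant k$, then $e\leqslant k\leqslant\dots\leqslant k^n=e$. Consequently,
\begin{equation}\label{eq:anti}
\text{comparable elements of a subgroup are equal.}
\end{equation}
In particular, an element comparable with its square is idempotent.

The following description of the multiplication is essentially known; see \cite{RZS16}. We include a short proof.

\begin{lemma}\label{lem:structure}
Let $\mS\in\bB_n$ and $e\in E(\mS)$. Then
\begin{enumerate}
\item[(i)] $E(\mS)$ is a subsemiring of $\mS$;
\item[(ii)] each $g\in H_e$ commutes with each idempotent $f\in eSe$;
\item[(iii)] $(xy)^\circ=x^\circ y^\circ$ for all $x,y\in S$;
\item[(iv)] the map $x\mapsto exe$ is an endomorphism of $\mS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For idempotents $f,g$, we have $f+g\leqslant(f+g)^2$, so $f+g$ is idempotent. Hence $fg,gf\leqslant f+g$. It follows that $(fg)^2\leqslant f(f+g)g=fg$, so $fg$ is idempotent too.

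(ii) We have $gf=g\cdot fg\cdot g^{n-1}\leqslant(g+fg)^{n+1}=g+fg$. So the idempotent $f':=gfg^{-1}$ satisfies $f'\leqslant e+f$, whence $f'f,ff'\leqslant f$. By \eqref{eq:div} and (i), $f'=f'ff'=f'f\cdot ff'\leqslant f$. The same argument with $g^{-1}$ gives $g^{-1}fg\leqslant f$, that is, $f\leqslant f'$.

(iii) Let $f:=x^\circ$ and $g:=y^\circ$. By (ii), $xy=x\cdot fgf\cdot y=fg\cdot xy$, and symmetrically $xy=xy\cdot fg$. Both $x$ and $y$ divide $fg$, so $xy\in H_{fg}$ by \eqref{eq:div}.

(iv) We first show that $a:=efge$ and $b:=efege$ are equal for all idempotents $f,g$. By \eqref{eq:div} and (i), $aba=a$ and $bab=b$. We have
\[
a=efe\cdot f\cdot ge\leqslant efe(f+ge)=ef+b,\qquad b=ef\cdot e\cdot ge\leqslant ef(e+ge)=efe+a.
\]
Multiplying on the right by $b$ and $a$, respectively, gives $ab\leqslant b$ and $ba\leqslant a$. By left-right symmetry, $ba\leqslant b$ and $ab\leqslant a$. Thus $a=ab\cdot ba\leqslant b$ and $b=ba\cdot ab\leqslant a$.

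Now let $x\in H_f$ and $y\in H_g$. By (ii), $ex=e\cdot fef\cdot x=ex\cdot ef$, and similarly $ye=ge\cdot ye$. Hence $exye=ex\cdot a\cdot ye=ex\cdot b\cdot ye=exeye$. Sums are preserved by distributivity.
\end{proof}

\subsection{Groups with abelian Sylow subgroups} An \emph{A-group} is a finite group, not necessarily solvable, whose Sylow subgroups are abelian. Subgroups, quotients and finite direct products of A-groups are A-groups.

If $P$ is an abelian Sylow subgroup of a finite group $L$, then by transfer theory \cite[Sections 7.3 and 7.4]{Gor},
\begin{equation}\label{eq:transfer}
P\cap[L,L]=[P,N_L(P)],\qquad P=\bigl(P\cap[L,L]\bigr)\times\bigl(P\cap Z(N_L(P))\bigr).
\end{equation}
We also use Shemetkov's complement theorem \cite{She}; see also \cite{Sam}. It says that a normal subgroup $D$ of a finite group $L$ has a complement if, for every prime $p$, a Sylow $p$-subgroup of $D$ is abelian and has a complement in a Sylow $p$-subgroup of $L$.

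\begin{lemma}\label{lem:groups}
Let $L$ be an A-group.
\begin{enumerate}
\item[(i)] $Z(L)\cap[L,L]=1$.
\item[(ii)] If $R$ is normal in $L$, then $[R,R]$ has a complement in $L$.
\item[(iii)] If $[L,L]$ has an element of order $p^j>1$, where $p$ is prime, then $L$ has an abelian subgroup $U$ of exponent $p^j$ and a $p'$-element $y$ that normalizes $U$ and satisfies $[U,y]=U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is immediate from \eqref{eq:transfer}. Let $P$ be a Sylow $p$-subgroup of $L$.

(ii) As $P$ centralizes the $p$-part of $R/[R,R]$, the group $[RP,RP]/[R,R]$ has order prime to $p$. So $P\cap[R,R]=P\cap[RP,RP]$, and this is a direct factor of $P$ by \eqref{eq:transfer}. Shemetkov's theorem applies.

(iii) By \eqref{eq:transfer}, the abelian group $P\cap[L,L]$ is generated by the subgroups $[P,y]$, where $y$ runs over the $p'$-elements of $N_L(P)$. Choose $y$ so that $[P,y]$ has exponent at least $p^j$, and let $U:=\{u\in[P,y]\mid u^{p^j}=1\}$. Since $P=C_P(y)\times[P,y]$ by \cite[Theorem 5.2.3]{Gor}, the endomorphism $u\mapsto[u,y]$ of $U$ is injective, and hence surjective.
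\end{proof}

\section{The finite basis problem in terms of group homomorphisms}
\label{sec:links}

\subsection{Three known theorems} We rely on the following results about finite bases.

\begin{proposition}[{\cite[Theorem 4.1]{Pas}}]\label{prop:pastijn}
Every ai-semiring satisfying $x^2=x$ is finitely based.
\end{proposition}

\begin{proposition}[{\cite{Ol}}]\label{prop:olsh}
The quasi-identities of an A-group have a finite basis.
\end{proposition}

\begin{proposition}[{\cite[Theorem 6.1]{JRZ}}]\label{prop:jrz}
A finite ai-semiring with a nonabelian nilpotent subgroup is strongly nonfinitely based.
\end{proposition}

\subsection{Links and their quasi-identities} An \emph{arrow} is a homomorphism $\tau\colon G\to K$ between groups of exponent dividing $n$. A \emph{morphism} from $\tau$ to an arrow $\tau_1\colon G_1\to K_1$ is a pair of homomorphisms $\varphi\colon G\to G_1$ and $\psi\colon K\to K_1$ with $\varphi\tau_1=\tau\psi$. A \emph{subarrow} of $\tau$ is a restriction $G_0\to K_0$ to subgroups with $G_0\tau\subseteq K_0$. It is \emph{$N$-generated} if $G_0$ is generated by at most $N$ elements and $K_0$ is generated by $G_0\tau$ and at most $N$ further elements.

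Let $\mS\in\bB_n$, and let $e,f$ be idempotents with $f=efe\leqslant e$. By Lemma~\ref{lem:structure}, the map
\[
H_e\to H_f,\qquad g\mapsto gf=fg,
\]
is an arrow. We call these arrows the \emph{links} of $\mS$. The identity map of each $H_e$ is a link.

To write formulas about an arrow $\tau\colon G\to K$, we use variables of the first sort, which range over $G$, and variables of the second sort, which range over $K$. An equation $r=s$ involves only the first sort and is evaluated in $G$. An equation $r\equiv s$ may involve both sorts and is evaluated in $K$, after applying $\tau$ to the values of the variables of the first sort. A \emph{quasi-identity} says that finitely many equations of either kind imply an equation $r=s$.

Given a semiring identity $w\leqslant P$, declare the variables of $w$ and a new variable $\gamma$ to be of the first sort, and all other variables of $P$ to be of the second sort. Let $P_w$ be the set of summands of $P$ that involve only variables of $w$. Define the quasi-identity
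\[
q(w,P):\qquad \bigwedge_{u\in P_w}(u=\gamma)\ \wedge\ \bigwedge_{u\in P}(u\equiv\gamma)\ \longrightarrow\ w=\gamma.
\]

\begin{proposition}\label{prop:identity}
An identity $w\leqslant P$ holds in $\mS\in\bB_n$ if and only if it holds in $E(\mS)$ and all links of $\mS$ satisfy $q(w,P)$.
\end{proposition}

\begin{proof}
Suppose that $w\leqslant P$ holds in $\mS$, and hence in $E(\mS)$. Take values in a link $H_e\to H_f$ that satisfy the premises of $q(w,P)$, and regard them as elements of $S$. The words of $P_w$ have value $\gamma$ in $\mS$. As $f$ commutes with $H_e$, the other summands of $P$ have value $\gamma f\leqslant\gamma e=\gamma$. Thus $w\leqslant\gamma$, and $w=\gamma$ by \eqref{eq:anti}.

For the converse, fix a substitution into $S$ and identify words with their values. Let $t$ be the value of $P$. Substituting $x^\circ$ for each $x$ and using Lemma~\ref{lem:structure}(iii), we obtain $w^\circ\leqslant\sum_{u\in P}u^\circ\leqslant t^\circ$. Consider the idempotents
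\[
e:=t^\circ w^\circ t^\circ,\qquad f:=e\Bigl(\prod_{u\in P}u^\circ\Bigr)e,
\]
where the product is taken in any order. Then $e\leqslant t^\circ$ and $f\leqslant et^\circ e=e$, so there is a link $H_e\to H_f$.

Assign $eye$ to each variable $y$ of $w$, assign $fzf$ to each other variable $z$ of $P$, and assign $ete$ to $\gamma$. By \eqref{eq:div}, these values lie in the required groups. The link sends an element $exe\in H_e$ to $fxf$. So, by Lemma~\ref{lem:structure}(iv), the premises of $q(w,P)$ read $eue=ete$ for $u\in P_w$ and $fuf=ftf$ for $u\in P$. They hold by \eqref{eq:anti}, because $u\leqslant t$. Therefore $ewe=ete$. Since $t^\circ wt^\circ\in H_e$ by Lemma~\ref{lem:structure}(iii), we conclude that
\[
w=w^\circ ww^\circ\leqslant t^\circ wt^\circ=ewe=ete\leqslant t^\circ tt^\circ=t.\qedhere
\]
\end{proof}

There is also a translation in the opposite direction, modelled on the one in \cite{Jac}.

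\begin{lemma}\label{lem:translate}
For every quasi-identity $q$, there is a semiring identity $\iota(q)$ that holds in $\mS\in\bB_n$ if and only if all links of $\mS$ satisfy $q$.
\end{lemma}

\begin{proof}
Our groups have exponent dividing $n$, so we may write $q$ as
\[
\bigwedge_i(r_i=1)\wedge\bigwedge_j(s_j\equiv1)\longrightarrow v=1,
\]
where $r_i,s_j,v$ are nonempty words without inverses. Let $u$ be the product of the words $y^n$ over all variables $y$ of the first sort in $q$, and let $z$ be a variable of the second sort. Take for $\iota(q)$ the identity
\[
uvu\leqslant u+\sum_ir_i+\sum_js_jz^n.
\]
It holds in $E(\mS)$, where $uvu=u$ by \eqref{eq:div}. In the associated quasi-identity, the premise $u=\gamma$ means $\gamma=1$, so that quasi-identity is equivalent to $q$. Apply Proposition~\ref{prop:identity}.
\end{proof}

Together, Proposition~\ref{prop:identity} and Lemma~\ref{lem:translate} give the following.

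\begin{corollary}\label{cor:member}
Let $\mS,\mT\in\bB_n$. Then $\mT\in\var\mS$ if and only if $E(\mT)\in\var E(\mS)$ and the links of $\mT$ satisfy every quasi-identity that holds in all links of $\mS$.
\end{corollary}

\subsection{Separated arrows}\label{subsec:separated}
From now on, $\mS\in\bB_n$ is finite. Let $\bQ$ be the class of groups that embed into direct products of subgroups of $\mS$. This is the quasivariety generated by the finite group $\prod_eH_e$. In particular, the order of an $N$-generated group in $\bQ$ is bounded in terms of $N$ and $\mS$. An arrow between finite groups from $\bQ$ is called \emph{admissible}.

Let $\tau\colon G\to K$ be an admissible arrow. An element $h\in G$ is \emph{visible} for $\tau$ if $h\varphi\ne1$ for some morphism $(\varphi,\psi)$ from $\tau$ to a link of $\mS$. The arrow is \emph{separated} if every $h\ne1$ is visible. We record four simple facts.
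\begin{enumerate}
\item[(V1)] An element that some morphism sends to a visible element is visible.
\item[(V2)] Every $h\notin\ker\tau$ is visible. Indeed, $h\tau\psi\ne1$ for some homomorphism $\psi\colon K\to H_e$, and $(\tau\psi,\psi)$ is a morphism to the identity link of $H_e$.
\item[(V3)] The invisible elements form a normal subgroup $D\subseteq\ker\tau$ of $G$, and the induced arrow $G/D\to K$ is admissible and separated.
\item[(V4)] The arrow $\tau$ is separated if and only if it satisfies every quasi-identity that holds in all links of $\mS$.
\end{enumerate}
To verify (V4), note that a failure of a quasi-identity in a separated arrow is carried to a link by a suitable morphism. Conversely, let $q_{\tau,h}$ be the quasi-identity whose variables name the elements of $G$ and $K$, whose premises are the two multiplication tables and the graph of $\tau$, and whose conclusion is $h=1$. If $h\ne1$ is invisible, then $q_{\tau,h}$ holds in all links of $\mS$ and fails in $\tau$.

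We say that $\mS$ is \emph{$N$-local} if an admissible arrow is separated whenever all its $N$-generated subarrows are.

\subsection{The reduction} To each arrow $\tau\colon G\to K$ we attach a semiring. The pairs
\[
(g,g\tau),\quad(\infty,g\tau),\quad(0,k)\qquad(g\in G,\ k\in K),
\]
together with all pairs whose second entry is $\infty$, form a subsemiring of $\flat(G)^0\times\flat(K)$. The set of pairs with second entry $\infty$ is absorbing for both operations. Collapsing it to a single element $\infty$ gives a semiring $\flat(\tau)\in\bB_n$. Its idempotents are $(0,1)<(1,1)<(\infty,1)<\infty$. Apart from identity maps, its links are $\tau$ and the inclusion $G\tau\to K$.

\begin{proposition}\label{prop:local}
Suppose that all subgroups of $\mS$ are A-groups. Then $\mS$ is finitely based if and only if it is $N$-local for some $N\ge1$.
\end{proposition}

\begin{proof}
Let $\mS$ be $N$-local. By Proposition~\ref{prop:olsh}, $\bQ$ is defined by finitely many group quasi-identities, which we write in variables of the first sort. Add to them all $q_{\tau,h}$ with $\tau$ admissible and $N$-generated and with $h$ invisible. Up to renaming variables, this gives a finite set $\Sigma$. Consider the subvariety of $\bB_n$ defined by the identities $\iota(q)$, $q\in\Sigma$, and by a finite basis of $E(\mS)$ in which each variable $x$ is replaced by $x^n$. Such a basis exists by Proposition~\ref{prop:pastijn}. This subvariety contains $\mS$.

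Let $\mT$ belong to it. Then $E(\mT)\in\var E(\mS)$, and the subgroups of $\mT$ lie in $\bQ$. So any finitely generated subarrow $\tau$ of a link of $\mT$ is admissible. The $N$-generated subarrows of $\tau$ satisfy $\Sigma$ and are therefore separated. Hence $\tau$ is separated. As a quasi-identity has only finitely many variables, (V4) and Corollary~\ref{cor:member} give $\mT\in\var\mS$. Thus $\mS$ is finitely based.

Conversely, let $\mS$ have a basis in $N$ variables, and let $\tau$ be an admissible arrow whose $N$-generated subarrows are separated. By (V2), we may assume that $\ker\tau$ contains some $g\ne1$. The subarrow $\langle g\rangle\to1$ is separated, so some link $H_e\to H_f$ of $\mS$ has an element $h\ne e$ in its kernel. Then $f<e<e+h$ are idempotents, and they form a copy of the semiring $\{0,1,\infty\}=\flat(1)^0$. By construction, $E(\flat(\tau))$ is a quotient of a subsemiring of the direct square of $\flat(1)^0$. So $E(\flat(\tau))\in\var E(\mS)$.

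Any $N$ elements of $\flat(\tau)$ lie in the subsemiring $\flat(\tau_0)$ for some $N$-generated subarrow $\tau_0$. All links of $\flat(\tau_0)$ are separated, since those other than $\tau_0$ are injective. Hence $\flat(\tau_0)\in\var\mS$ by (V4) and Corollary~\ref{cor:member}. It follows that $\flat(\tau)$ satisfies the basis of $\mS$. By the same two facts, its link $\tau$ is separated.
\end{proof}

\section{Main result and its proof}
\label{sec:main}

Let $d$ be the least common multiple of the exponents of the groups $[H_e,H_e]$, $e\in E(\mS)$. Given a link $\pi\colon H_e\to H_f$, put
\[
A:=H_f/[H_f,H_f],\qquad A[d]:=\{a\in A\mid a^d=1\},
\]
and define the arrow
\[
\pi^*\colon H_e\times A[d]\to A,\qquad(g,a)\mapsto\overline{g\pi}\cdot a,
\]
where the bar denotes the image in $A$. If $H_f$ is an A-group, then $A$ embeds into $H_f$ by Lemma~\ref{lem:groups}(ii), so $\pi^*$ is admissible. Our theorem involves the following two conditions; the second is considered only in the presence of the first.
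\begin{enumerate}
\item[(A)] All subgroups of $\mS$ have abelian Sylow subgroups.
\item[(B)] For every link $\pi$ of $\mS$ and every nonidentity $h\in\ker\pi$, the element $(h,1)$ is visible for $\pi^*$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\mS$ be a finite completely regular ai-semiring. If $\mS$ satisfies \textup{(A)} and \textup{(B)}, then it is finitely based. The converse holds whenever the subgroups of $\mS$ are solvable.

If $\mS$ has a zero, then it is finitely based if and only if it satisfies \textup{(A)}. In all cases, $\mS$ is strongly nonfinitely based if and only if \textup{(A)} fails.
\end{theorem}

We prove the four assertions separately.

\begin{claim}\label{claim:sufficient}
Conditions \textup{(A)} and \textup{(B)} imply that $\mS$ is finitely based.
\end{claim}

\begin{claim}\label{claim:necessary}
If $\mS$ is finitely based and its subgroups are solvable, then \textup{(A)} and \textup{(B)} hold.
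\end{claim}

\begin{claim}\label{claim:zero}
If $\mS$ has a zero, then it is finitely based if and only if \textup{(A)} holds.
\end{claim}

\begin{claim}\label{claim:strong}
The semiring $\mS$ is strongly nonfinitely based if and only if \textup{(A)} fails.
\end{claim}

Claim~\ref{claim:sufficient} needs a lemma on modules. Its proof uses the idea behind Herzog's criterion for the vanishing of a tensor; see \cite[Section 1.3]{Prest}.

\begin{lemma}\label{lem:module}
Let $\Lambda$ be a finite ring with identity, $X$ a right $\Lambda$-module, $X_1$ a finite submodule, and $s\ge1$. There is a submodule $X_0\supseteq X_1$, of order bounded in terms of $|\Lambda|$, $|X_1|$ and $s$, such that every homomorphism $X_0\to W$ with $|W|\le s$ agrees on $X_1$ with some homomorphism $X\to W$.
\end{lemma}

\begin{proof}
For a finite module $W$, let $W^\vee:=\Hom_{\mathbb Z}(W,\mathbb Q/\mathbb Z)$. For any module $Y$, the homomorphisms $Y\to W$ correspond naturally to the characters $Y\otimes_\Lambda W^\vee\to\mathbb Q/\mathbb Z$. Characters extend from subgroups. So a homomorphism $X_1\to W$ extends to a module $Y\supseteq X_1$ if and only if its character vanishes on the kernel of
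\[
X_1\otimes_\Lambda W^\vee\to Y\otimes_\Lambda W^\vee.
\]
It suffices to make this kernel the same for $Y=X_0$ and $Y=X$, for each of the boundedly many modules $W$ with $|W|\le s$.

Choose a presentation $\Lambda^b\to\Lambda^a\to W^\vee\to0$ with $a\le s$ and $b\le|\Lambda|^s$. Then $Y\otimes_\Lambda W^\vee$ is the cokernel of the induced map $Y^b\to Y^a$. For every tuple in $X_1^a$ that has a preimage in $X^b$, choose one. Let $X_0$ be generated by $X_1$ and the entries of all tuples chosen in this way, for all $W$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:sufficient}]
In this proof, ``bounded'' means bounded by a number that depends only on $\mS$. Let $\tau\colon G\to K$ be an admissible arrow that is not separated. By Proposition~\ref{prop:local}, it is enough to find a nonseparated subarrow with a bounded number of generators.

By (V3), $G$ has a minimal normal subgroup $M\subseteq\ker\tau$ consisting of invisible elements. Fix $h\in M\setminus\{1\}$. Since $G\in\bQ$, the group $M$ embeds into a subgroup of $\mS$, so $|M|\le|S|$.

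\emph{Step 1: removing commutators.} The normal subgroup $R:=C_G(M)$ has bounded index. As $M\cap R\subseteq Z(R)$, Lemma~\ref{lem:groups}(i) gives $M\cap[R,R]=1$. By Lemma~\ref{lem:groups}(ii), $[R,R]M/M$ has a complement $G_1/M$ in $G/M$. Then $G_1$ is a complement to $[R,R]$ in $G$ that contains $M$, and $R_1:=R\cap G_1$ is an abelian normal subgroup of bounded index in $G_1$.

Likewise, $[K,K]$ has an abelian complement $C$ in $K$. Let $\rho\colon K\to C$ be the projection, and let $\sigma\colon G_1\to C$ be the restriction of $\tau\rho$. The projection $G\to G_1$ and $\rho$ form a morphism from $\tau$ to $\sigma$ that fixes $h$. By (V1), $h$ is invisible for $\sigma$.

\emph{Step 2: bounding the size.} Let $G_2$ be generated by $M$ and a transversal of $R_1$ in $G_1$. It has bounded order, and $G_1=G_2R_1$. On the abelian group $X:=R_1\times C$, consider the endomorphisms
\[
(r,c)\mapsto(g^{-1}rg,1)\ \ (g\in G_2),\qquad(r,c)\mapsto(1,c),\qquad(r,c)\mapsto(1,r\sigma).
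\]
Since $(g^{-1}rg)\sigma=r\sigma$, they additively span a ring $\Lambda$ with identity, of order at most $n^{|G_2|+2}$. Apply Lemma~\ref{lem:module} with $s:=|S|^2$ to the submodule $X_1:=(G_2\cap R_1)\times G_2\sigma$. We obtain a submodule $X_0=R_0\times C_0$ of bounded order. Put $G_0:=G_2R_0$, and let $\sigma_0\colon G_0\to C_0$ be the restriction of $\sigma$. We show that $h$ is invisible for $\sigma_0$.

Let $(\varphi_0,\psi_0)$ be a morphism from $\sigma_0$ to a link $\pi\colon H_e\to H_f$ of $\mS$. Then $W:=R_0\varphi_0\times C_0\psi_0$ is a quotient module of $X_0$. On it, $g\in G_2$ acts through conjugation by $g\varphi_0$, and $\sigma$ acts as $\pi$. Lemma~\ref{lem:module} gives a module homomorphism $X\to W$ agreeing with $(\varphi_0,\psi_0)$ on $X_1$. This is a pair of homomorphisms $\alpha\colon R_1\to H_e$ and $\psi\colon C\to H_f$ with
\[
(g^{-1}rg)\alpha=(g\varphi_0)^{-1}(r\alpha)(g\varphi_0),\qquad r\alpha\pi=r\sigma\psi\qquad(g\in G_2,\ r\in R_1),
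\]
such that $\alpha=\varphi_0$ on $G_2\cap R_1$ and $\psi=\psi_0$ on $G_2\sigma$. Hence the rule $(gr)\varphi:=(g\varphi_0)(r\alpha)$ defines a homomorphism $\varphi\colon G_1\to H_e$, and $(\varphi,\psi)$ is a morphism from $\sigma$ to $\pi$. By Step~1, $h\varphi_0=h\varphi=1$.

\emph{Step 3: returning to $\tau$.} Let $K_0$ be generated by $G_0\tau$ and $C_0$. The subarrow $\tau_0\colon G_0\to K_0$ of $\tau$ has a bounded number of generators. Suppose that it is separated. Then $h\varphi\ne1$ for some morphism $(\varphi,\psi)$ from $\tau_0$ to a link $\pi\colon H_e\to H_f$, and $h\varphi\in\ker\pi$ because $h\tau=1$.

Let $\beta\colon K_0\to A=H_f/[H_f,H_f]$ be induced by $\psi$. Define a homomorphism $\delta\colon G_0\to A$ by
\[
g\delta:=(g\tau\beta)^{-1}(g\sigma\beta).
\]
The element $(g\tau)^{-1}(g\sigma)$ lies in $[K,K]$, and this group has exponent dividing $d$ because $K\in\bQ$. So $g\delta\in A[d]$. The map $g\mapsto(g\varphi,g\delta)$ and the restriction of $\beta$ to $C_0$ now form a morphism from $\sigma_0$ to $\pi^*$. It sends $h$ to $(h\varphi,1)$, which is visible by (B). This contradicts Step~2, so $\tau_0$ is not separated.
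\end{proof}

For Claim~\ref{claim:necessary}, we build large arrows from sparse hypergraphs. Such hypergraphs were applied to ai-semirings, in a different way, in \cite{JRZ}. In the next two lemmas, we assume that $\mS$ satisfies (A) and is $N$-local, and that $n\ge2$.

Let $B$ be a finite abelian group of exponent dividing $n$. By a theorem of Erd\H{o}s and Hajnal \cite{EH}, there is a finite $n$-uniform hypergraph with no cycles of length at most $|S|$ in which every colouring of the vertices with $|B|^N$ colours has a monochromatic edge. Let $V$ be its vertex set and $I$ its edge set, and define the subgroup
\[
\widehat B:=\Bigl\{\Bigl(\prod_{v\in i}b_v\Bigr)_{i\in I}\Bigm|(b_v)_{v\in V}\in B^V\Bigr\}
\]
of $B^I$. We need two properties.
\begin{enumerate}
\item[(H1)] Any $N$ elements of $\widehat B$ have a common coordinate at which they all equal $1$.
\item[(H2)] If $J\subseteq I$ and $|J|\le|S|$, there are integers $\lambda_v$, $v\in V$, with $\sum_{v\in i}\lambda_v=1$ for all $i\in J$.
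\end{enumerate}
For (H1), colour each vertex $v$ by its entries in the $N$ defining tuples and take a monochromatic edge. For (H2), the edges of $J$ form no cycle, so they can be listed in such a way that each has a vertex outside the earlier ones. The equations can then be solved one at a time.

\begin{lemma}\label{lem:remove}
Let $\pi\colon G\to K$ be admissible, where $K=B\rtimes C$ and $B$ is an abelian normal subgroup contained in $[K,K]$. Let $\rho\colon K\to C$ be the projection. If $h\in\ker\pi$ is visible for $\pi$, then it is visible for $\pi\rho\colon G\to C$.
\end{lemma}

\begin{proof}
By (V1) and (V3), we may assume that $\pi$ is separated. Take the hypergraph for $B$. Since $\widehat B$ is invariant under simultaneous conjugation of all coordinates by an element of $K$, the set
\[
L:=\bigl\{\bigl(g,(b_i\cdot g\pi)_{i\in I}\bigr)\bigm|g\in G,\ (b_i)_{i\in I}\in\widehat B\bigr\}
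\]
is a subgroup of $G\times K^I$. The second projection $\tau\colon L\to K^I$ is an admissible arrow.

Consider an $N$-generated subarrow $\tau_0$. By (H1), there is an edge $i$ with $b_i=1$ for all generators of its domain. The projection onto $G$ and the $i$-th projection of $K^I$ then give a morphism from $\tau_0$ to $\pi$. This morphism is injective on $\ker\tau_0$, so $\tau_0$ is separated by (V1) and (V2). By $N$-locality, $\tau$ is separated. Choose a morphism $(\varphi,\psi)$ from $\tau$ to a link of $\mS$ with $(h,1)\varphi\ne1$.

The images under $\psi$ of the direct factors of $K^I$ centralize each other. So a nonabelian image is not contained in the subgroup generated by the other images. Hence the set $J$ of coordinates with nonabelian image has at most $|S|$ elements. As $B\subseteq[K,K]$, the map $\psi$ kills the copy of $B$ in every coordinate outside $J$.

Take integers $\lambda_v$ as in (H2), and put $\lambda(i):=\sum_{v\in i}\lambda_v$. For $g\in G$ with $g\pi=bc$, where $b\in B$ and $c\in C$, let
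\[
g\eta:=\bigl(g,(b^{1-\lambda(i)}c)_{i\in I}\bigr).
\]
This element lies in $L$, since $(b^{-\lambda(i)})_{i\in I}\in\widehat B$. The map $\eta$ is a homomorphism, since $bc\mapsto b^mc$ is an endomorphism of $K$ for every integer $m$. Moreover, $h\eta=(h,1)$.

The coordinates of $g\eta\tau$ are equal to $c=g\pi\rho$ on $J$, and are congruent to $c$ modulo $B$ elsewhere. Therefore $\eta\tau\psi=\pi\rho\Delta\psi$, where $\Delta\colon C\to K^I$ is the diagonal map. Thus $(\eta\varphi,\Delta\psi)$ is a morphism from $\pi\rho$ to a link, and it does not kill $h$.
\end{proof}

\begin{lemma}\label{lem:add}
Let $\pi\colon G\to A$ be admissible, with $A$ abelian, and let $a\in A$ have prime power order $p^j>1$ dividing $d$. Define $\pi_a\colon G\times\langle a\rangle\to A$ by $(g,x)\mapsto g\pi\cdot x$. If $h\in\ker\pi$ is visible for $\pi$, then $(h,1)$ is visible for $\pi_a$.
\end{lemma}

\begin{proof}
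Again we may assume that $\pi$ is separated. By the definition of $d$ and Lemma~\ref{lem:groups}(iii), some subgroup of $\mS$ contains a semidirect product $U\rtimes\langle y\rangle$, where $U$ is abelian of exponent $p^j$ and $[U,y]=U$. Choose $u\in U$ of order $p^j$. It generates a direct factor of $U$, so there is a homomorphism $\theta\colon U\to\langle a\rangle$ with $u\theta=a^{-1}$.

Take the hypergraph for $B:=\langle y\rangle$, and consider the subgroup $K:=U^I\rtimes\widehat B$ of $(U\rtimes B)^I$. For each $i\in I$, some element of $\widehat B$ has $i$-th coordinate $y$. Hence $U^I\subseteq[K,K]$. Let $\mathbf u\in U^I$ have all coordinates equal to $u$, and define the admissible arrow
\[
\tau\colon G\times\langle a\rangle\to A\times K,\qquad(g,a^m)\mapsto(g\pi\cdot a^m,\mathbf u^m).
\]
Its kernel is $\ker\pi\times1$.

Consider an $N$-generated subarrow $\tau_0$. By (H1), there is an edge $i$ such that $k_i\in U$ for every element $(x,k)$ of its codomain. The projection onto $G$ and the homomorphism $(x,k)\mapsto x\cdot k_i\theta$ form a morphism from $\tau_0$ to $\pi$, which is injective on $\ker\tau_0$. So $\tau_0$ is separated. By $N$-locality, $(h,1)$ is visible for $\tau$.

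Apply Lemma~\ref{lem:remove} to $\tau$ and the decomposition $A\times K=U^I\rtimes(A\times\widehat B)$. It shows that $(h,1)$ is visible for the composite of $\pi_a$ with the inclusion $A\to A\times\widehat B$. By (V1), it is visible for $\pi_a$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:necessary}]
Condition (A) holds by Proposition~\ref{prop:jrz}, so $\mS$ is $N$-local for some $N$ by Proposition~\ref{prop:local}. Let $\pi\colon H_e\to H_f$ be a link, and let $h\in\ker\pi$ be a nonidentity element; in particular, $n\ge2$. Clearly, $h$ is visible for $\pi$.

If $H_f$ is nonabelian, the last nontrivial term of its derived series is abelian and lies in $[H_f,H_f]$. It has a complement by Lemma~\ref{lem:groups}(ii). By Lemma~\ref{lem:remove}, $h$ stays visible when this term is factored out. Repeating the argument, we find that $h$ is visible for the induced arrow $H_e\to A=H_f/[H_f,H_f]$. Now write $A[d]$ as a direct product of cyclic groups of prime power order, and apply Lemma~\ref{lem:add} once for each factor. It follows that $(h,1)$ is visible for $\pi^*$.
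\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:zero}]
Condition (A) is necessary by Proposition~\ref{prop:jrz}. Suppose that it holds, and let $\pi\colon H_e\to H_f$ be a link. Since $\mS$ has a zero, $H_e\to\{0\}$ is also a link. The projection $H_e\times A[d]\to H_e$ defines a morphism from $\pi^*$ to this link, and it sends $(h,1)$ to $h$. So (B) holds, and Claim~\ref{claim:sufficient} applies.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:strong}]
If (A) fails, use Proposition~\ref{prop:jrz}. If (A) holds, then $\mS$ is a subsemiring of $\mS^0$, which is finitely based by Claim~\ref{claim:zero}.
\end{proof}

This proves Theorem~\ref{thm:main}.

\section{Consequences and future work}
\label{sec:future}

If all subgroups of $\mS$ are abelian, then $d=1$ and $\pi^*$ can be identified with $\pi$, so (B) holds. Thus the squarefree hypothesis of \cite{RZS20} is not needed for the finite basability of finite semirings, and neither is commutativity outside the subgroups.

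\begin{corollary}\label{cor:abelian}
Every finite completely regular ai-semiring with abelian subgroups is finitely based.
\end{corollary}

Conditions (A) and (B) can be checked by listing homomorphisms between finitely many finite groups. By the theorems of Feit--Thompson and Burnside, finite groups of exponent dividing $n$ are solvable if $n$ is odd or has at most two prime divisors.

\begin{corollary}
The finite basis problem is decidable for finite completely regular ai-semirings that have a zero or whose subgroups are solvable. In particular, it is decidable for all finite members of $\bB_n$ if $n$ is odd or has at most two prime divisors.
\end{corollary}

The following example shows that (B) does not follow from (A).

\begin{corollary}
Let $\sigma\colon C_4\to C_2$ be the surjection between cyclic groups of orders $4$ and $2$, and let $A_4$ be the alternating group of degree $4$. The semirings $\flat(\sigma)$ and $\flat(A_4)$, of orders $9$ and $13$, are finitely based. Their direct product satisfies \textup{(A)} but is nonfinitely based.
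\end{corollary}

\begin{proof}
Corollary~\ref{cor:abelian} applies to $\flat(\sigma)$. The links of $\flat(A_4)$ are identity maps, so this semiring satisfies (A) and (B).

The subgroups of the product embed into the solvable A-group $C_4\times A_4$, and $d=2$. The links of the product are direct products of links of the factors. So their kernels have order at most $2$, and one of them is a copy of $\sigma$. Let $g$ generate $C_4$. Then $g^2\in\ker\sigma$, and $(g^2,1)$ is the square of $(g,g\sigma)\in\ker\sigma^*$. Morphisms send kernels into kernels, so every morphism from $\sigma^*$ to a link kills $(g^2,1)$. Thus (B) fails.
\end{proof}

Solvability was used only in the proof of Claim~\ref{claim:necessary}, to reach an abelian quotient of $H_f$ by removing abelian normal subgroups. We do not expect (B) to remain necessary without it.

\begin{question}
Which finite completely regular ai-semirings that satisfy \textup{(A)}, violate \textup{(B)}, and have a nonsolvable subgroup are finitely based?
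\end{question}

By Proposition~\ref{prop:local}, this is a question about finite groups alone. Corollary~\ref{cor:member} needs no finiteness assumption, so it also suggests an approach to arbitrary subvarieties of $\bB_n$. In the commutative case, the links are modules over the ring of upper triangular $2\times2$ matrices over $\mathbb Z/n\mathbb Z$, and the representation theory of this ring should bear on the following question.

\begin{question}
For which $n$ is every commutative subvariety of $\bB_n$ finitely based?
\end{question}

\end{document}
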